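\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{factA}{Fact A}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PC}{\mathbb{P}^1\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}

\title[Cannon-Thurston tessellations]{Cannon-Thurston tessellations:\\ interior singularities and straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu\'eritaud matched the order in which the Cannon-Thurston curve of a hyperbolic surface bundle fills the sphere with the cusp link of Agol's veering triangulation, assuming that every singularity of the invariant foliations is a puncture. We remove this assumption: some vertices of his tessellation open into arcs, which can be read from the order of filling. The correspondence then holds for all hyperbolic surface bundles, closed or cusped, for doubly degenerate surface groups without saddle connections, for non-layered veering triangulations, and for pseudo-Anosov flows without perfect fits. We also prove that a finite veering triangulation is geometric if and only if the copies of its cusp links drawn by the Cannon-Thurston curve can be straightened without moving their vertices.
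\end{abstract}

\maketitle

\section{Introduction}

The circle at infinity of the fiber of a hyperbolic surface bundle maps continuously onto the sphere at infinity of the bundle \cite{CT, Bow}. For punctured torus bundles, Cannon and Dicks \cite{CD} cut this curve at its passages through a parabolic fixed point, colored the pieces alternately, and obtained a fractal tessellation of the plane. Dicks and Sakuma \cite{DS} showed that this tessellation and the cusp link of the canonical triangulation determine one another. Gu\'eritaud \cite{G} extended both results, using Agol's veering triangulation \cite{Agol}, to the bundles whose invariant foliations have no singularity outside the punctures.

In this paper we remove that hypothesis. The statement has to change, because with interior singularities the coloring can consist of parallel strips, with no vertex at all (Section~\ref{sec:strips}). The missing vertices are still recorded by the order of filling. The curve runs alternately along the two sides of each strip, and the vertices of the link correspond to its passages from the first side to the second. This restores the whole correspondence (Theorems~\ref{thm:tiles} and~\ref{thm:dico}). The proof uses no group action, so it also gives the extension to degenerate surface groups suggested in \cite[\S1.2]{G}.

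The correspondences of \cite{DS, G} are combinatorial: they do not tell how a fractal edge winds among the other vertices. Theorem~\ref{thm:straight} determines this. For punctured torus bundles, for instance, each fractal edge is isotopic, relative to the whole vertex set, to a straight segment.

The closest recent work is that of Manning, Schleimer and Segerman \cite{MSS}, who attach an equivariant Cannon-Thurston map to every finite veering triangulation and prove that it determines the triangulation. All singularities are cusps in their setting, and our non-layered case rests on their construction. For closed manifolds, Calegari and Loukidou \cite{CL} prove that pseudo-Anosov flows without perfect fits correspond to certain equivariant curves which map intervals to disks. Our concern is the cell-by-cell correspondence at one vertex.

\subsection{Foliated disks and their Cannon-Thurston maps}
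Let $D$ be a closed disk, with interior $P$ and boundary circle $\Sc$, oriented clockwise. Let $P$ carry two transverse singular foliations, called horizontal and vertical. They have the same discrete set of singular points, each with $k\geq 3$ prongs of either foliation. Fix also a countable, possibly empty, set of \emph{cusps} in $\Sc$. A \emph{singularity} is either a cusp or a singular point of $P$, and in the second case it is called \emph{interior}. Let $X$ be the union of $P$ and the cusps. A \emph{rectangle} is an embedded copy of $[0,1]^2$ in $X$ on whose interior the two foliations are the standard ones; its boundary may contain singularities. We assume the following.
\begin{itemize}
\item[(H1)] Every half-leaf converges either to a singularity or to a point of $\Sc$ which is not a cusp. In the second case the limit is called its \emph{end}. No leaf joins two singularities, distinct or not. Two half-leaves with the same end eventually coincide.
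\item[(H2)] The leaves issued from a cusp $c$, called its prongs, form a clockwise $\Z$-sequence. They are alternately vertical and horizontal, and their ends tend to $c$ in both directions. Two consecutive prongs contain two sides of a rectangle with corner $c$.
\end{itemize}
From now on a singularity together with all its horizontal prongs counts as one \emph{singular} leaf, and likewise for the vertical prongs. The other leaves are \emph{regular}. Our last hypothesis provides the sphere-filling curve.
\begin{itemize}
\item[(H3)] We are given a continuous surjection $\iota:\Sc\to\PC$ whose fibers with more than one point are exactly the following: the set of ends of a leaf containing no cusp; a cusp together with the ends of all its prongs.
\end{itemize}

\begin{factA}
Hypotheses {\rm (H1)--(H3)} hold, with $\iota$ an equivariant map to $\partial_\infty\HH^3$, in each of the following cases.
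\begin{enumerate}
\item[(i)] $P$ is the universal cover of a closed or punctured surface of finite type, the cusps are the lifts of the punctures, and $\iota$ is the Cannon-Thurston map of a doubly degenerate surface group. Here the ending laminations are assumed to be the two foliations of a half-translation structure with no horizontal or vertical saddle connection. This includes the fiber of every hyperbolic surface bundle.
\item[(ii)] $P$ is the link space of a finite (transverse) veering triangulation of an oriented cusped hyperbolic manifold, and $\Sc$ is its veering circle. There is no interior singularity.
\item[(iii)] $P$ is the orbit space of a pseudo-Anosov flow without perfect fits on a closed hyperbolic manifold, and $\Sc$ is its ideal circle. There is no cusp.
\end{enumerate}
\end{factA}

In case (i), Mj \cite{Mj1, Mj2} proves that $\iota$ exists and that its identifications are generated by the leaves and the complementary regions of the two lifted ending laminations; for bundles this is in \cite{CT, Bow}. The usual passage from laminations to foliations \cite{Lev} turns complementary regions into singular leaves and gives the statement above. In case (ii), the link space and the circle are built in \cite{FSS}. That they form a disk, and that the quotient described in (H3) is equivariantly homeomorphic to $\partial_\infty\HH^3$, is proved in \cite{MSS}. The same two statements in case (iii) are due to Fenley \cite{Fen}.

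\subsection{The veering triangulation and its links}
Following \cite{G}, let $\T$ be the simplicial complex whose vertices are the singularities, and in which four singularities span a tetrahedron when they lie in the interiors of the four sides of a rectangle. For a bundle or a flow, $\T$ is a lift of the veering triangulation of the complement of the singular orbits \cite{G, LMT}. In case (ii) it is the lift of the given triangulation \cite{FSS}.

An edge of $\T$ is red or blue according to the sign of its slope. The \emph{diagonals} of a tetrahedron are the two edges joining opposite sides of its rectangle. The tetrahedron is \emph{hinge} if they have different colors.

Fix a singularity $\Omega$ and let $\Delta$ be its link in $\T$. A vertex $p$ of $\Delta$ has the color of the edge $\Omega p$. An edge of $\Delta$ is a \emph{ladderpole edge} if its endpoints have the same color, and a \emph{rung} otherwise. The \emph{tip} of a triangle of $\Delta$ is its vertex on the side of the rectangle opposite to $\Omega$, and the other two vertices span its \emph{base rung}. A triangle is hinge if its tetrahedron is. The ladderpole edges form lines, called \emph{ladderpoles}, which cut $\Delta$ into strips, called \emph{ladders} (see Section~\ref{sec:dico}).

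\subsection{Switches, and the main results}
Each $x\in X$ lies on one horizontal leaf $H(x)$ and one vertical leaf $V(x)$. Let $h(x)$ and $v(x)$ be the images under $\iota$ of their ends. By (H3),
\begin{equation}\label{eq:hv}
\begin{aligned}
h(x)=h(x')&\iff H(x)=H(x'),\\
h(x)=v(x')&\iff H(x)\text{ and }V(x')\text{ contain the same cusp}.
\end{aligned}
\end{equation}
Call $h(\Omega)$ and $v(\Omega)$ the \emph{poles}, and let $Y$ be their complement in $\PC$. We normalize so that $Y=\C$ if $\Omega$ is a cusp, and $Y=\C^*$ otherwise. The definitions that follow use only $\iota$ and the poles.

The set $\iota^{-1}(Y)$ is a union of consecutive open arcs $I_i=(\xi_i,\xi_{i+1})$, where $i\in\Z$ if $\Omega$ is a cusp and $i\in\Z/2k\Z$ otherwise. We call $F_i=\iota(I_i)$ a \emph{furrow}, as in \cite{G}, and $J_i=F_{i-1}\cap F_i$ a \emph{wall}.

\begin{definition*}
Let $A_i$ be the closure in $I_i$ of the set of times whose fiber has exactly two points, the other one lying in $I_{i-1}$. Define $B_i$ in the same way with $I_{i+1}$. A \emph{switch} is an interval $[g^-,g^+]\subset I_i$ with $g^-\in A_i$ and $g^+\in B_i$, whose interior misses $A_i\cup B_i$.
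\end{definition*}

Thus during a switch the curve crosses $F_i$ from $J_i$ to $J_{i+1}$.

\begin{theorem}\label{thm:tiles}
Assume {\rm (H1)--(H3)} and let $\Omega$ be any singularity.
\begin{enumerate}
\item The walls are properly embedded lines in $Y$. The set $F_{i-1}\cap F_{i+1}$ is discrete, and furrows further apart are disjoint.
\item The switches in $I_i$ form an increasing sequence $G_s=[g_s^-,g_s^+]$, $s\in\Z$, which leaves every compact subset of $I_i$. Each set $\iota(G_s)$ contains a \emph{gate} $\gamma^i_s$. This is the point $\iota(g_s^-)$ if $\iota(g_s^-)=\iota(g_s^+)$. Otherwise it is an arc from $\iota(g_s^-)$ to $\iota(g_s^+)$ whose interior misses the walls. All gates are disjoint.
\item The gates cut $F_i$ into closed disks $\delta^i_s$, which are disjoint except that $\delta^i_{s-1}\cap\delta^i_s=\gamma^i_s$. The boundary of $\delta^i_s$ consists of $\gamma^i_s$, $\gamma^i_{s+1}$, an arc of $J_i$ and an arc of $J_{i+1}$. These disks form a locally finite tiling of $Y$.
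\item The disks are filled in order: the curve stays in $\delta^i_s$ between $G_s$ and $G_{s+1}$, and in $\delta^i_{s-1}\cup\delta^i_s$ during $G_s$.
\end{enumerate}
\end{theorem}

The points $\iota(g_s^\pm)$ are the \emph{posts} of the gate. Collapsing each gate to a point gives a cell decomposition of a surface homeomorphic to $Y$, which we call the \emph{Cannon-Thurston tessellation}. Its combinatorics depends only on the order of the posts along the walls. In the setting of \cite{G} all gates are points, and it is the tessellation defined there.

A \emph{spike} of a disk is a vertex on its boundary other than its two gates; spikes of different disks are counted separately. An edge of the tessellation is \emph{in-furrow} if it joins two gates of one furrow, and \emph{cross-furrow} otherwise.

\begin{theorem}\label{thm:dico}
Assume {\rm (H1)--(H3)} and let $\Omega$ be any singularity.

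{\bf (1) Dictionary.} The objects in each row below are in natural bijection. The gate corresponding to a vertex $p$ has posts $h(p)$ and $v(p)$.
\begin{center}
\begin{tabular}{r|l}
\emph{Cannon-Thurston tessellation} & \emph{Link $\Delta$}\\ \hline
Gates which are points & Vertices which are cusps\\
Gates which are arcs & Vertices which are interior\\
Furrows & Ladderpoles\\
Walls & Ladders\\
Disks & Ladderpole edges\\
Spikes & Rungs\\
In-furrow edges & Non-hinge triangles\\
Cross-furrow edges & Hinge triangles
\end{tabular}
\end{center}

{\bf (2) Recipe book.} Inside each disk $\delta^i_s$ of the tessellation, draw arcs with disjoint interiors joining $\gamma^i_s$ to $\gamma^i_{s+1}$, each spike on $J_i$ to $\gamma^i_{s+1}$, and each spike on $J_{i+1}$ to $\gamma^i_s$. These arcs are the edges of a triangulation $\Delta'$, and the bijection of vertices extends to an isomorphism $\Delta'\simeq\Delta$.

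In the other direction, draw inside each triangle of $\Delta$ an arc from its tip to the tip of its neighbor across the base rung. Under this isomorphism, these arcs are the edges of the tessellation, up to isotopy.
\end{theorem}

For a bundle or a flow, the posts $h(p)$ and $v(p)$ are the fixed points of the stabilizer of $p$, by equivariance. So a parabolic vertex of \cite{G} is replaced, at an interior singularity, by the two ends of the axis of a singular orbit.

Now consider case (ii), which contains the bundles of \cite{G}. Then $\Delta'$ is a triangulation of $\C$ itself, and its vertex set $\VV$ consists of parabolic fixed points. We choose $\Delta'$ invariant under the stabilizer $\Gamma_\Omega\simeq\Z^2$ of $\Omega$. Realize $\T$ equivariantly as a topological ideal triangulation of $\HH^3$ whose cells, inside small horoballs, are unions of geodesic rays going to the cusp. Let $N$ be the complement in $\HH^3\cup\C$ of $\VV$ and of the edges of $\T$ issued from $\infty$. Recall that $\T$ is \emph{geometric} if the geodesic ideal tetrahedra with the same vertices are nondegenerate and triangulate $\HH^3$.

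\begin{theorem}\label{thm:straight}
In case {\rm (ii)}, the following hold.
\begin{enumerate}
\item Each edge of the Cannon-Thurston tessellation is homotopic to the edge of $\T$ with the same endpoints, through paths with these endpoints and with interior in $N$.
\item $\T$ is geometric if and only if, for every cusp $\Omega$, some isotopy of $\C$ fixing $\VV$ pointwise makes all edges of $\Delta'$ straight. The isotopy can then be taken $\Gamma_\Omega$-equivariant, and it carries $\Delta'$ to the vertical projection of the geodesic cusp link.
\end{enumerate}
\end{theorem}

\begin{remark}
The isotopy therefore exists for all hyperbolic punctured torus bundles \cite{Lac}. It fails to exist at some cusp for the examples of \cite{HIS}, and for random monodromies on more complicated surfaces \cite{FTW}. We do not treat straightening outside case (ii). The exclusion of saddle connections in case (i) is already needed to define the veering triangulation, and Theorem~\ref{thm:tiles} is false without it (Section~\ref{sec:saddle}).
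\end{remark}

\subsection*{Notation}
The prong of $\Omega$ with end $\xi_i$ is called $\ell_i$. Prongs are parameterized by $[0,\infty)$, and arcs of $\Sc$ are ordered clockwise. A point of $P$ is \emph{generic} if both its leaves are regular; its four half-leaves are then also called prongs. Every statement below remains true when horizontal and vertical are exchanged.

\subsection{Plan of the paper}
Section~\ref{sec:leaves} draws topological consequences from (H1)--(H3). Section~\ref{sec:stairs} identifies switches with vertices of $\Delta$. Theorems~\ref{thm:tiles}, \ref{thm:dico} and~\ref{thm:straight} are proved in Sections~\ref{sec:tiles}, \ref{sec:dico} and~\ref{sec:straight}. Section~\ref{sec:examples} contains the two examples mentioned above.

\section{Leaves and their ends}\label{sec:leaves}

The first lemma is standard.

\begin{lemma}\label{lem:index}
A horizontal and a vertical leaf meet at most once. If two distinct horizontal leaves both meet two distinct vertical leaves, the four intersection points are the corners of a rectangle.
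\end{lemma}
\begin{proof}
A simple closed curve in $X$ made of finitely many leaf segments bounds a disk with interior in $P$. Give the angle $\pi/2$ to the sector between two consecutive prongs, using (H2) at cusps. The Euler--Poincar\'e formula reads
$$\sum(\pi-\theta)+\sum(2-k)\pi=2\pi,$$
where $\theta$ ranges over the interior angles along the curve and the second sum is over the singular points inside. Only a corner where the curve changes foliation can contribute positively, and it contributes at most $\pi/2$.

Two leaves meeting twice would give a curve with two such corners, which is impossible. In the second statement we get a simple closed curve with four such corners. Their angles must be $\pi/2$, all other angles must be $\pi$, and there is no singularity inside. A disk with such a boundary and with two transverse nonsingular foliations is a rectangle.
\end{proof}

By (H3), two distinct points of one fiber are joined by a compact arc $\kappa\subset D$ which is the closure of a regular leaf, of a prong of a cusp, or of two prongs of one singularity. We call $\kappa$ a \emph{connecting arc}. By Lemma~\ref{lem:index}, it meets any leaf belonging to another fiber at most once.

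Let $\sigma$ be a vertical segment issued from $x\in X$. There is a unique bi-infinite line $\Lambda\subset H(x)$ through $x$ from which no horizontal prong leaves on the side of $\sigma$. We say that $\Lambda$ \emph{faces} $\sigma$. Versions of the next lemma are known in the cases of Fact~A (see \cite{Fen} and \cite[\S6]{MSS}); here it follows from the continuity of $\iota$.

\begin{lemma}\label{lem:limit}
Let $x_n$ be points whose horizontal leaves $H_n$ are regular.
\begin{enumerate}
\item If $x_n\to x$ along $\sigma\smallsetminus\{x\}$, the ends of $H_n$ tend to the ends of the line $\Lambda$ facing $\sigma$.
\item If $x_n$ tends along a vertical half-leaf $\ell$ to its end $\xi$, the two ends of $H_n$ tend to $\xi$, one from each side.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $(x_n)$ is strictly monotone. The ends of $H_n$ then converge strictly monotonically to points $\alpha,\alpha'$ with $\iota(\alpha)=\iota(\alpha')$. If $\alpha\neq\alpha'$, let $\kappa$ be their connecting arc. Suppose both endpoints of $\kappa$ lie strictly on one side of a horizontal line belonging to another fiber, and no horizontal prong leaves the line on that side. Then $\kappa$ misses the line. Indeed, at a point of the line only one vertical direction enters that side, so a single intersection would take $\kappa$ out of it for good.

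(1) Let $[\eta,\eta']$ be the arc of $\Sc$ cut off by $\Lambda$ on the side of $\sigma$, so that $\eta\leq\alpha<\alpha'\leq\eta'$. Suppose $\alpha$ and $\alpha'$ are not in the fiber of $\eta$. Then for each $n$ the arc $\kappa$ lies strictly between $\Lambda$ and $H_n$. In that strip, the segment $[x,x_n]$ separates $\alpha$ from $\alpha'$. So $\kappa$ meets $[x,x_n]$ for every $n$. It therefore contains $x\in\Lambda$, a contradiction.

Thus $\alpha$ and $\alpha'$ are in the fiber of $\eta$. This fiber meets $[\eta,\eta']$ only in $\eta$, $\eta'$ and, if $\Lambda$ contains a cusp, the end $\zeta$ of one vertical prong of that cusp. In the latter case, cover the segment from $x$ to the cusp by thin rectangles on the side of $\sigma$. This shows that $H_n$ crosses the prong for large $n$, so $\alpha<\zeta<\alpha'$. In either case $\alpha=\eta$ and $\alpha'=\eta'$.

(2) Here $\alpha\leq\xi\leq\alpha'$. If $\alpha\neq\alpha'$, then $\kappa$ lies beyond every $H_n$, so it misses $\ell$. Since $\ell$ cuts the region beyond $H_1$ in two, $\xi$ must be an endpoint of $\kappa$. By (H1), $\kappa$ then contains a tail of $\ell$, a contradiction.
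\end{proof}

Only countably many leaves are singular, so the points with regular horizontal leaf are dense in any vertical segment. Lemma~\ref{lem:limit} therefore implies that $h$ is continuous along vertical segments, and tends to $\iota(\xi)$ along a vertical half-leaf with end $\xi$.

The next lemma isolates the open-and-closed argument of \cite[\S4.4]{G}.

\begin{lemma}\label{lem:disk}
Let $\omega\subset X$ be a path made of finitely many leaf segments and half-leaves, which runs between two distinct points $\eta,\eta'$ of $\Sc$. Suppose that
$$C=h(\omega)\cup v(\omega)\cup\{\iota(\eta),\iota(\eta')\}$$
is a Jordan curve. Then $\iota$ maps $[\eta,\eta']$ and $[\eta',\eta]$ onto the two closed disks bounded by $C$.
\end{lemma}
\begin{proof}
The two images $E,E'$ are compact and cover the sphere. A connecting arc between the two open arcs meets the closure of $\omega$, so $E\cap E'\subset C$. Hence each of the two complementary components of $C$ lies in $E\smallsetminus E'$ or in $E'\smallsetminus E$.

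The point $\eta$ is a cusp or an end. By (H2) and Lemma~\ref{lem:limit}(2), each open arc contains an end, and then also both ends of some regular leaf. So the open sets $E\smallsetminus E'$ and $E'\smallsetminus E$ are nonempty. Neither lies in $C$, so each contains one component. The result follows by taking closures.
\end{proof}

We shall also need to know that the curve can touch a gate without crossing it.

\begin{lemma}\label{lem:connected}
Let $I\subset\Sc$ be an open arc and $K\subset\PC$ a closed set. If $E=I\cap\iota^{-1}(K)$ is countable and consists of ends of half-leaves, then $\iota(I)\smallsetminus K$ is connected.
\end{lemma}
\begin{proof}
Let $\chi:\iota(I)\smallsetminus K\to\{0,1\}$ be continuous. Let $E'\subset E$ be the set of points having no neighborhood $U$ such that $\chi\circ\iota$ is constant on $U\smallsetminus E$. This set is countable and closed in $I$, and $\chi\circ\iota$ extends to a locally constant function on $I\smallsetminus E'$.

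If $E'$ is nonempty, it has an isolated point $\eta$. The function is constant on a small interval on each side of $\eta$. By Lemma~\ref{lem:limit}(2), uncountably many regular leaves have an end in each of these intervals, and one of them has its ends outside $E$. So the two constants agree, contradicting $\eta\in E'$. Thus $E'$ is empty and $\chi$ is constant.
\end{proof}

\section{Staircases and switches}\label{sec:stairs}

Let $z$ be a singularity or a generic point. Let $\ell,\ell'$ be consecutive prongs of $z$, with ends $\xi,\xi'$. Together with the arc $I=(\xi,\xi')$ they bound a closed disk $Q$, called a \emph{quadrant}. We picture $\ell$ as vertical and pointing up, and $\ell'$ as pointing right.

For $x,y>0$, write $R(x,y)$ for the rectangle with sides $\ell'([0,x])$ and $\ell([0,y])$, when it exists. As in \cite{G}, a singularity is \emph{ruling} if it is the corner opposite to $z$ of some $R(x,y)$.

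Let $A$ be the closure in $I$ of the set of ends of regular leaves crossing $\ell$. Define $B$ likewise with $\ell'$, and define switches from $A$ and $B$ as before. The fibers with two points are exactly the pairs of ends of regular leaves, and such a leaf crosses at most one prong of $z$. So for $z=\Omega$ these are the sets $A_i,B_i$ of the introduction.

Part (1) below is the staircase of \cite[\S4.3]{G}; compare the astroid lemma of \cite{SS}. Part (2) shows that $\iota$ sees every step of it.

\begin{proposition}\label{prop:stairs}
\begin{enumerate}
\item There are sequences $(x_s)_{s\in\Z}$, increasing from $0$ to $\infty$, and $(y_s)_{s\in\Z}$, decreasing from $\infty$ to $0$, such that $R(x,y)$ exists if and only if no $s$ satisfies both $x>x_s$ and $y>y_s$. The ruling singularities of $Q$ are the corners $p_s$ opposite to $z$ of the rectangles $R(x_s,y_s)$.
\item The switches of $I$ form an increasing sequence of disjoint intervals $G_s=[g_s^-,g_s^+]$, which leaves every compact subset of $I$. Number the prongs $m_j$ of $p_s$ clockwise, so that $m_0$ crosses $\ell$ and $m_{-1}$ crosses $\ell'$. Let $e_j$ be the end of $m_j$. Then
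$$G_s=[e_2,e_{-3}].$$
In particular $\iota(g_s^-)=h(p_s)$ and $\iota(g_s^+)=v(p_s)$, and $p_s\in G_s$ if $p_s$ is a cusp.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $y$ regular if $H(\ell(y))$ is regular. This leaf meets $\ell\cup\ell'$ only once, so it has exactly one end $a(y)$ in $I$. Define regular $x$, and $b(x)\in I$, in the same way from $V(\ell'(x))$. The function $a$ is strictly decreasing and $b$ is strictly increasing. By Lemma~\ref{lem:limit}, $a$ runs from $\xi'$ to $\xi$ and $b$ runs from $\xi$ to $\xi'$.

By the same lemma, for every $y>0$ the one-sided limits $a(y\pm)$ are ends of $H(\ell(y))$, and both equal $a(y)$ when $y$ is regular. These limits make up $A$. Similarly $B$ consists of the limits $b(x\pm)$, which are ends of vertical leaves. By (H1), $A\cap B=\emptyset$.

Thus $A$ and $B$ are disjoint closed subsets of $I$, and both accumulate at both endpoints of $I$. So the switches form a sequence as in (2). The point $g_s^-$ is not approached by $A$ from the right. Hence $g_s^-=a(y_s+)$ for a unique $y_s$, and $y_s$ is not regular. Similarly $g_s^+=b(x_s+)$ with $x_s$ not regular. The sequences $(x_s)$ and $(y_s)$ have the required monotonicity and limits.

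For regular $x$ and $y$, we have $a(y)<b(x)$ if and only if $a(y)\leq g_s^-<g_s^+\leq b(x)$ for some $s$. In other words,
\begin{equation}\label{eq:order}
a(y)<b(x)\iff x>x_s\text{ and }y>y_s\text{ for some }s.
\end{equation}

Suppose that $R(x,y)$ exists, with $x>x_s$ and $y>y_s$. After shrinking it, we may assume that $x$ and $y$ are regular. By \eqref{eq:order}, the half-leaves from $\ell(y)$ to $a(y)$ and from $\ell'(x)$ to $b(x)$ have unlinked endpoints on $\partial Q$. They cannot then cross exactly once, which contradicts Lemma~\ref{lem:index}.

Suppose instead that there is no such $s$. Applying \eqref{eq:order} to smaller regular values gives $b(x-)\leq a(y-)$, and the inequality is strict since $A\cap B=\emptyset$. The path in $H(\ell(y))$ from $\ell(y)$ to $a(y-)$ and the path in $V(\ell'(x))$ from $\ell'(x)$ to $b(x-)$ now have linked endpoints on $\partial Q$. So they meet, and $R(x,y)$ exists by Lemma~\ref{lem:index}.

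The point $p_s$ is the reflex corner of $R(x_{s+1},y_s)\cup R(x_s,y_{s-1})$. If it were not singular, a small rectangle would fill this corner and produce some $R(x,y)$ with $x>x_s$ and $y>y_s$. So $p_s$ is singular. The corner opposite to $z$ of any other $R(x,y)$ is interior to a larger rectangle or lies on a prong of some $p_s$, so it is not singular. This proves (1).

Finally, the line facing the upward segment from $\ell(y_s)$ is $m_0\cup m_2$, and $m_0$ leaves $Q$. So $a(y_s+)=e_2$ by Lemma~\ref{lem:limit}(1). The line facing the rightward segment from $\ell'(x_s)$ is $m_{-1}\cup m_{-3}$, so $b(x_s+)=e_{-3}$.
\end{proof}

\section{The order in which $\iota$ fills a furrow}\label{sec:tiles}

In this section we prove Theorem~\ref{thm:tiles}. Let $Q_i$ be the quadrant of $\Omega$ between $\ell_i$ and $\ell_{i+1}$. When $i$ is fixed we assume that $\ell_i$ is vertical, and we use the notation of Proposition~\ref{prop:stairs} for $Q_i$.

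\subsection{Walls}
Put $J_i(t)=h(\ell_i(t))$ if $\ell_i$ is vertical, and $J_i(t)=v(\ell_i(t))$ if it is horizontal.

\begin{proposition}\label{prop:walls}
The map $t\mapsto J_i(t)$ is a proper embedding of $(0,\infty)$ in $Y$, and its image is the wall $J_i$. Moreover
$$F_{i-1}\cap F_{i+1}=J_i\cap J_{i+1}=\{\iota(p_s): p_s\text{ is a cusp}\},$$
and furrows whose indices are at distance at least $3$ are disjoint.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:index} and \eqref{eq:hv}, the map is injective and avoids the poles. By Lemma~\ref{lem:limit} it is continuous, with limits $J_i(0)=h(\Omega)$ and $J_i(\infty)=v(\Omega)$. The leaf $H(\ell_i(t))$ has ends in both $I_{i-1}$ and $I_i$, so $J_i(t)$ lies on the wall.

Conversely, a connecting arc between points of $\iota^{-1}(Y)$ meets each of $H(\Omega)$ and $V(\Omega)$ at most once. So it crosses at most two prongs of $\Omega$, which has at least six. This gives the last assertion. If the arc joins $I_{i-1}$ to $I_i$, it crosses $\ell_i$, and its endpoints map to some $J_i(t)$. If it joins $I_{i-1}$ to $I_{i+1}$, it crosses both $\ell_i$ and $\ell_{i+1}$. It then consists of a horizontal and a vertical prong of a cusp, which is ruling in $Q_i$ by Lemma~\ref{lem:index}. Finally, if $p_s$ is a cusp then $\iota(p_s)=J_i(y_s)=J_{i+1}(x_s)$.
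\end{proof}

Each furrow $F_i=\iota([\xi_i,\xi_{i+1}])\cap Y$ is closed in $Y$. The furrows are locally finite, by (H2) and the continuity of $\iota$. A point of $F_i\smallsetminus(J_i\cup J_{i+1})$ lies in no other furrow.

\subsection{Beads}
Let $\Sigma$ be the set of $s\in\Z$ such that $p_s$ is a cusp. Add $-\infty$ to $\Sigma$ if it is bounded below, and $+\infty$ if it is bounded above. Put
$$p_{-\infty}=\xi_i,\quad p_{+\infty}=\xi_{i+1},\quad x_{-\infty}=y_{+\infty}=0,\quad x_{+\infty}=y_{-\infty}=\infty.$$
For consecutive elements $r<s$ of $\Sigma$, call $\iota([p_r,p_s])$ a \emph{bead}. The beads cover $F_i$.

\begin{proposition}\label{prop:beads}
If $\Omega$ is a cusp and $\Sigma=\{\pm\infty\}$, then $F_i$ is the closed strip between the disjoint lines $J_i$ and $J_{i+1}$. Otherwise, the bead $\iota([p_r,p_s])$ is a closed disk bounded by $J_i([y_s,y_r])\cup J_{i+1}([x_r,x_s])$, and distinct beads meet only at points $\iota(p_s)$ with $s\in\Sigma$.
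\end{proposition}
\begin{proof}
Start with the second case. Let $\omega$ run vertically from $p_r$ to the point with coordinates $(x_r,y_s)$, and then horizontally to $p_s$. If an index is infinite, the corresponding part of $\omega$ runs along $\ell_i$ or $\ell_{i+1}$. The set $C$ of Lemma~\ref{lem:disk} is the union of the two stated arcs. Both join the distinct points $\iota(p_r)$ and $\iota(p_s)$, and their interiors are disjoint by Proposition~\ref{prop:walls}. So the lemma applies. Any other bead lies in the complementary disk. Hence beads meet only where their boundaries do.

In the first case, apply Lemma~\ref{lem:disk} to $\omega=\ell_j$. It shows that $D_j=\iota([\xi_j,\Omega])$ and $\iota([\Omega,\xi_j])$ are the two disks bounded by $J_j\cup\{\infty\}$. We have $D_{i+1}\subset D_i$, and their boundaries meet only at $\infty$. The furrow $F_i$ contains $J_{i+1}$ and $D_i\smallsetminus D_{i+1}$, and it is contained in $D_i\cap\iota([\Omega,\xi_{i+1}])$. So it is the strip.
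\end{proof}

\subsection{Gates}
If $p_s$ is a cusp, put $\gamma_s=\{\iota(p_s)\}$.

Now let $p=p_s$ be an interior singularity, with prongs $m_0,\dots,m_{2k-1}$. Since $k\geq3$, the switch $G_s=[e_2,e_{2k-3}]$ contains $[e_2,e_3]$. Apply Proposition~\ref{prop:beads} with $p$ in place of $\Omega$. It shows that $\iota([e_2,e_3])$ is a chain of closed disks running from $h(p)$ to $v(p)$. If the chain is infinite in some direction, its disks converge to the corresponding endpoint, by the continuity of $\iota$. Let $\gamma_s$ be an arc from $h(p)$ to $v(p)$ which crosses each of these disks through its interior.

By Proposition~\ref{prop:walls} and its proof, again applied at $p$, an interior point of $\gamma_s$ is of one of two kinds:
\begin{itemize}
\item[(a)] its whole fiber lies in $(e_2,e_3)$;
\item[(b)] it is the image of a cusp in $(e_2,e_3)$, and its fiber lies in $(e_1,e_4)$.
\end{itemize}
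The prongs $m_1,\dots,m_{2k-2}$ stay in $Q_i$ by Lemma~\ref{lem:index}, while $m_0$ leaves it. Since $4\leq 2k-2$, we get $(e_1,e_4)\subset I_i$. Hence the interior of $\gamma_s$ lies in $F_i$ and misses all other furrows, and so all walls.

The switches are disjoint and a fiber contains at most one cusp. So (a) and (b) show that distinct gates have disjoint interiors. Their posts are also distinct, by \eqref{eq:hv}, because no leaf contains two singularities. Finally, for both types of gate,
\begin{equation}\label{eq:touch}
\iota^{-1}(\gamma_s)\smallsetminus G_s\text{ is countable and consists of ends of prongs.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tiles}}
Parts (1) and (2) follow from Propositions~\ref{prop:stairs} and~\ref{prop:walls} and the construction of the gates $\gamma^i_s=\gamma_s$.

A gate which is an arc is a cross-cut of a bead, from $J_i(y_s)$ to $J_{i+1}(x_s)$. The gates are disjoint, and their posts occur in the order of $s$ on both walls. By the Schoenflies theorem, the part $\delta_s$ of $F_i$ between $\gamma_s$ and $\gamma_{s+1}$ is a closed disk, with boundary
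\begin{equation}\label{eq:boundary}
\gamma_s\cup J_i([y_{s+1},y_s])\cup\gamma_{s+1}\cup J_{i+1}([x_s,x_{s+1}]).
\end{equation}
Since $\gamma_s\subset\iota(G_s)$, the gates tend to the poles as $s\to\pm\infty$. So the disks $\delta_s$ cover $F_i$ and are locally finite. This proves (3).

The set $F_i\smallsetminus\gamma_s$ is the disjoint union of the relatively closed sets $\bigcup_{r<s}\delta_r\smallsetminus\gamma_s$ and $\bigcup_{r\geq s}\delta_r\smallsetminus\gamma_s$. By \eqref{eq:touch} and Lemma~\ref{lem:connected}, the set $\iota((\xi_i,g_s^-))\smallsetminus\gamma_s$ is connected. It contains $\gamma_{s-1}$, so it lies in the first of these sets. Arguing in the same way after $G_s$, we obtain
$$\iota((\xi_i,g_s^-])\subset\bigcup_{r<s}\delta_r,\qquad \iota([g_s^+,\xi_{i+1}))\subset\bigcup_{r\geq s}\delta_r.$$
These inclusions, taken for all $s$, give (4). \qed

\section{Proof of Theorem~\ref{thm:dico}}\label{sec:dico}

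Now that every ruling singularity has a gate, the comparison can follow \cite[\S5]{G}: both structures are read from the way adjacent staircases interleave.

\subsection{The dictionary}
Fix $i$ and picture $\ell_i$ as pointing up, with $Q_{i-1}$ on the left and $Q_i$ on the right. The \emph{height} of a ruling singularity of $Q_{i-1}$ or $Q_i$ is the parameter at which its horizontal leaf crosses $\ell_i$. These heights are distinct by (H1). By Proposition~\ref{prop:stairs} we can list the singularities as $(z_n)_{n\in\Z}$, with increasing heights $t_n$. Let $n'$ be the largest index less than $n$ such that $z_{n'}$ and $z_n$ lie on opposite sides of $\ell_i$.

Consider the rectangle of a tetrahedron containing $\Omega$. Exactly one prong of $\Omega$ enters its interior; suppose it is $\ell_i$. The other three vertices are ruling, and the top one is some $z_n$. The left and right vertices are the highest ruling singularities below $z_n$ on their respective sides, since a higher one would lie inside the rectangle. Conversely, for each $n$, Proposition~\ref{prop:stairs}(1) provides the two halves of such a rectangle. So the triangles of $\Delta$ attached to $\ell_i$ are
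$$\tau_n=\{z_n,\,z_{n-1},\,z_{(n-1)'}\},\qquad n\in\Z.$$

The tip of $\tau_n$ is $z_n$. Write $\rho_n$ for the rung $z_nz_{n'}$. The sides of $\tau_n$ are its base rung $\rho_{n-1}$, the rung $\rho_n$, and the ladderpole edge from $z_n$ to the next lower ruling singularity on its side. Thus the $\tau_n$ form a ladder, and its two ladderpoles are the sequences of ruling singularities of $Q_{i-1}$ and $Q_i$.

The diagonal $\Omega z_n$ has positive slope exactly when $z_n$ is on the right. The other diagonal has positive slope exactly when $z_{n-1}$ is on the right. So $\tau_n$ is hinge if and only if $z_n$ and $z_{n-1}$ lie on opposite sides.

\subsection*{Vertices, furrows and disks}
The vertices of $\Delta$ are the ruling singularities $p$ of all the quadrants. They correspond to switches, hence to gates, by Proposition~\ref{prop:stairs}. The posts $h(p)$ and $v(p)$ coincide exactly when $p$ is a cusp, by \eqref{eq:hv}. The furrow $F_i$ corresponds to the ladderpole of $Q_i$, and the disk $\delta^i_s$ to its edge $p_sp_{s+1}$.

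\subsection*{Walls and their edges}
The posts on $J_i$ are the points $J_i(t_n)$, in this order. So the edges of the tessellation on $J_i$ are the arcs $\varepsilon_n=J_i([t_{n-1},t_n])$. We match $\varepsilon_n$ with $\tau_n$, and hence $J_i$ with the ladder. The edge $\varepsilon_n$ is cross-furrow exactly when $z_{n-1}$ and $z_n$ lie on opposite sides, that is, when $\tau_n$ is hinge.

\subsection*{Spikes}
By \eqref{eq:boundary}, the vertex $z_n$ is a spike of exactly one disk on the other side of $J_i$. The gate of that disk with smaller height is $z_{n'}$. All spikes on $J_i$ arise in this way, and we match this one with $\rho_n$. This proves (1).

\subsection{The recipe book}
The gate of $\delta^i_s$ with smaller height is $\gamma^i_{s+1}$ along $J_i$, and $\gamma^i_s$ along $J_{i+1}$. So the recipe draws exactly one arc for each ladderpole edge and each rung, with the right endpoints. These arcs cut the disks into pieces, and each piece borders exactly one edge of the tessellation.

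Consider the two pieces bordering $\varepsilon_n$. On the side of $z_{n-1}$, this vertex is the lower gate of the disk, and $z_n$ is the next vertex along the wall. The piece is a bigon between $\varepsilon_n$ and the arc drawn from $z_{n-1}$ to $z_n$. On the other side, $z_{n-1}$ is a spike, and both $z_{n-1}$ and $z_n$ are joined to the lower gate $z_{(n-1)'}$. That piece is a triangle.

Erasing $\varepsilon_n$ merges the two pieces into a triangle whose sides correspond to those of $\tau_n$. Hence $\Delta'\simeq\Delta$. Inside this triangle, $\varepsilon_n$ joins the tip $z_n$ of $\tau_n$ to the tip $z_{n-1}$ of $\tau_{n-1}$, which is the neighbor across the base rung. This is the recipe in the other direction. \qed

\section{Proof of Theorem~\ref{thm:straight}}\label{sec:straight}

We are now in case (ii), so every singularity $p$ is a cusp. By equivariance, the corresponding ideal vertex of $\T$ is $\iota(p)=h(p)=v(p)$. There are finitely many orbits of edges, and each edge is geodesic near its ends. So the edges stay within a uniform distance of the geodesics with the same endpoints. In particular, an edge with endpoints $w,w'\in\C$ has Euclidean diameter at most a fixed multiple of $|w-w'|$.

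\subsection{Approximating a fractal edge}
Approximations of such curves by paths through parabolic points are used to draw them \cite{DW, MSS}. We need one whose successive steps cross only faces of $\T$ not containing $\Omega$.

Let $\varepsilon=J_i([t_{n-1},t_n])$ be an edge of the tessellation, with $\ell_i$ vertical. Call $[t,t']\subset[t_{n-1},t_n]$ \emph{admissible} if $\ell_i([t,t'])$ runs from bottom to top of a rectangle whose bottom and top sides contain singularities $b$ and $b'$. Then $\iota(b)=J_i(t)$ and $\iota(b')=J_i(t')$. The whole interval is admissible: take the part of the rectangle of $\tau_n$ above $z_{n-1}$.

Such a rectangle can be stretched to the left and to the right until each vertical side has a singularity in its interior. To see this, apply Proposition~\ref{prop:stairs}(1) to the four quadrants of a generic point inside it. By (H1), neither $b$ nor $b'$ is a corner of the stretched rectangle, and the two new singularities $c,c'$ have distinct heights $u,u'$, say $t<u<u'<t'$. So $b,c,c',b'$ span a tetrahedron. The intervals $[t,u]$, $[u,u']$ and $[u',t']$ are admissible, by slicing the stretched rectangle. The edge $bb'$ is homotopic to the edge path $b\,c\,c'\,b'$ across the faces $bcb'$ and $cc'b'$.

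None of these four vertices is $\Omega$, so the two faces miss the edges issued from $\infty$. The points $\iota(c)$ and $\iota(c')$ are interior to $\varepsilon$, so they are not in $\VV$. Let $\beta_0$ be the edge $z_{n-1}z_n$ of $\T$, and obtain $\beta_{j+1}$ by applying this move to every edge of $\beta_j$. Then all the $\beta_j$ are homotopic through paths with fixed endpoints and interior in $N$.

\begin{proposition}\label{prop:approx}
When parameterized so that each vertex is reached at its height, the paths $\beta_j$ converge uniformly to $\varepsilon$ in the Euclidean metric.
\end{proposition}
\begin{proof}
We claim that the heights of the vertices are dense in $[t_{n-1},t_n]$. If not, some nested sequence of admissible intervals, one from each stage, contains a fixed open interval $U$. Choose a generic point $z$ inside the first rectangle, with height in $U$. It lies inside all the stretched rectangles of the sequence.

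The singularities on the right sides of these rectangles are ruling for $z$. They are distinct, because the height of each is interior to its own interval but not to the next one. Their horizontal leaves cross $V(z)$ inside the first rectangle, at heights outside $U$. So the crossings lie in a compact subset of $V(z)\smallsetminus\{z\}$. By Proposition~\ref{prop:stairs}(1) only finitely many ruling singularities have this property, a contradiction.

The proposition follows from the claim, the uniform continuity of $J_i$ on $[t_{n-1},t_n]$, and the bound on the diameters of edges.
\end{proof}

The edges issued from $\infty$ lie in Euclidean cones of fixed angle about the vertical lines over the discrete set $\VV$. So they are locally finite, and $N$ is open in $\HH^3\cup\C$. Near an endpoint $w$ of $\varepsilon$, the complement of $N$ is a geodesic ray ending at $w$. Hence $w$ has a neighborhood whose intersection with $N$ has spherical coordinates in $(0,1)\times[0,\pi/2)\times S^1$, the first coordinate tending to $0$ at $w$. Two paths in this set which leave $w$ and end at the same point are homotopic through such paths: lift the angle to $\mathbb{R}$ and interpolate the coordinates linearly.

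Choose initial and final subarcs of $\varepsilon$ inside these two neighborhoods. The rest of $\varepsilon$ is a compact subset of $N$. For large $j$, the straight-line homotopy from $\beta_j$ to $\varepsilon$ stays in $N$ over this middle part, and the preceding paragraph completes it near the endpoints. This proves Theorem~\ref{thm:straight}(1).

\subsection{Geometric triangulations}
Suppose $\T$ is geometric, and use its geodesic realization. Vertical projection maps $N$ to $\C\smallsetminus\VV$. It maps the link of $\infty$ to a triangulation $\Delta_0$ of $\C$ with straight edges and vertex set $\VV$. By (1), each edge $\varepsilon_n$ of the tessellation is homotopic, in the complement of $\VV$, to the straight segment with the same endpoints. So is the edge $z_{n-1}z_n$ of $\Delta'$, since it bounds a bigon with $\varepsilon_n$.

By Theorem~\ref{thm:dico}, there is a $\Gamma_\Omega$-equivariant homeomorphism $\psi$ of $\C$ which fixes $\VV$ pointwise and takes $\Delta'$ to $\Delta_0$. We have just seen that $\psi$ preserves the homotopy class of every oriented edge of the tessellation. Pass to the torus $\C/\Gamma_\Omega$, with the finite set $\VV/\Gamma_\Omega$ marked. There $\psi$ preserves orientation, since it acts trivially on the fundamental group of the torus. The edges of the tessellation are essential arcs with disjoint interiors, and they cut the torus into disks. By the Alexander method \cite[Proposition 2.8]{FM}, an orientation-preserving homeomorphism which preserves the classes of such oriented arcs is isotopic to the identity relative to the marked points. Lifting gives an equivariant isotopy from the identity to $\psi$ which fixes $\VV$.

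Conversely, suppose that $\Delta'$ can be straightened at every cusp. Replace each tetrahedron of $\T$ by the geodesic one with the same vertices. Seen from any of its vertices, it projects to a triangle of the corresponding straightened triangulation of $\C$. So no tetrahedron is flat, and two tetrahedra sharing a face lie on opposite sides of it. Moreover the dihedral angles around each edge sum to $2\pi$, and each cusp link is a Euclidean torus $\C/\Gamma_\Omega$. The tetrahedra therefore define a complete hyperbolic structure on the manifold \cite[Chapters 3--4]{Th}. Its developing map is an isometry onto $\HH^3$, so $\T$ is geometric. \qed

\section{Illustrations}\label{sec:examples}

\subsection{A coloring without vertices}\label{sec:strips}
Take a double cover of the torus $\mathbb{R}^2/\Z^2$ branched over the four points of $\frac12\Z^2/\Z^2$. It has genus $3$ and four cone points of angle $4\pi$. Puncture it at the point above $0$. For any hyperbolic $\Phi\in\mathrm{SL}_2(\Z)$, some power of $\Phi$ lifts to a pseudo-Anosov map of this punctured surface. Let $\Omega$ be a cusp of its universal cover.

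A straight segment between two points of $\Z^2$ passes through a point of $\frac12\Z^2\smallsetminus\Z^2$. So no rectangle has cusps at two opposite corners, and no vertex of $\Delta$ is a cusp. By Propositions~\ref{prop:walls} and~\ref{prop:beads}, the walls are disjoint and every furrow is a strip. Up to homeomorphism, the two-coloring of $\C$ is thus the same for all $\Phi$.

On the other hand, the staircases at $\Omega$ are those of the lattice $\frac12\Z^2$ in the eigendirections of $\Phi$. So $\Delta$ is isomorphic to the cusp link of the punctured torus bundle with monodromy $\Phi$, which does depend on $\Phi$. Here the topology of the coloring retains nothing of $\Delta$, while the switches recover all of it.

\subsection{A group with saddle connections}\label{sec:saddle}
On a once-punctured surface of genus $2$, choose two minimal filling measured laminations. Require that the puncture lies in a punctured hexagon for $\lambda^+$, and in a punctured monogon for $\lambda^-$. They are the ending laminations of a doubly degenerate group \cite{Oh}. Put a parabolic fixed point at $\infty$.

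By \cite{Mj2}, the fiber of $\infty$ consists of a cusp and the ideal vertices $\xi_i$ of the two lifted regions around it. In each period of the parabolic, six of these vertices belong to $\lambda^+$ and one to $\lambda^-$. So we can number them in such a way that $\xi_0$ and $\xi_7$ are the ends of a leaf of $\lambda^-$. Since $\lambda^-$ has no isolated leaf, uncountably many nearby leaves join $I_0$ to $I_6$. Hence $F_0\cap F_6$ is uncountable, and Theorem~\ref{thm:tiles}(1) fails for this group.

\end{document}
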